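\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[a4paper,left=30mm,right=30mm,top=35mm,bottom=35mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\al}{\alpha}
\newcommand{\ba}{\bar\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\ti}{\tilde}
\newcommand{\p}{\partial}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[A short proof for a BMFG model]{A short proof of local well-posedness for a Boltzmann mean field model of knowledge growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burger, Lorz and Wolfram proved that the Lucas--Moll model of knowledge growth, which couples a forward Boltzmann type equation to a backward Hamilton--Jacobi--Bellman equation, is uniquely solvable on short time horizons. We obtain this theorem from a single Picard iteration, in which errors are measured relative to an economy where nobody learns. The proof needs no existence theory for the separate equations and no monotonicity properties of the solution. It covers all power learning functions $\al_0s^n$, $0<n<1$, and gives an explicit horizon that does not depend on the data or on the discount rate.
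\end{abstract}

\maketitle

\section{Introduction}

\noindent
The exchange of ideas is one of the mechanisms by which economists explain sustained growth. In the model of Lucas and Moll \cite{LM}, agents divide their time between production and the search for better informed partners, whose knowledge they copy. The distribution of knowledge then obeys a kinetic equation, while the individual allocation of time solves a control problem that depends on this distribution. The result is a mean field game in the sense of \cite{HMC,LL}, with a Boltzmann type equation in place of the usual Fokker--Planck equation.

\medskip\noindent
Local in time existence and uniqueness for this Boltzmann mean field game (BMFG) is due to Burger, Lorz and Wolfram \cite[Section 3.3]{BLW}. They solve each equation by a fixed point argument, establish moment bounds and the monotonicity of the value function and of the strategy, and then apply a third fixed point argument to the coupled problem. Burger, Kanzler and Wolfram \cite{BKW} extended this scheme to general learning kernels and utilities. Balanced growth paths are constructed in \cite{BLW2}; for the model with diffusion we refer to \cite{PRV,PR,BNRR}.

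The delicate point is the dependence of the optimal learning rate $\al(S)$ on the expected benefit $B$ of a meeting. At knowledge level $z$ an interior optimum satisfies $\al'(S)=z/B$, so that
\[
\frac{\p\,\al(S)}{\p B}=\frac1z\,\frac{(\al')^3}{|\al''|},
\qquad\text{whereas}\qquad
\frac{\p\,\al(S)}{\p \log B}=\frac{(\al')^2}{|\al''|}.
\]
The proof in \cite{BLW} rests on the first formula, and uses the monotonicity theory to deal with the singularity at $z=0$. The second formula has no singularity. To use it one has to control the \emph{relative} error in $B$.

\medskip\noindent
In this paper we show that one choice of norm provides this control. We divide the density by its initial value, and the value function by the benefit $B^0$ of a meeting in an economy where nobody learns. The weight $B^0$ is explicit, and it is non-increasing in both knowledge and time. These are the directions in which the Bellman equation looks, and so the integral form of the whole system becomes a contraction. The proof uses two elementary lemmas and Banach's fixed point theorem.

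The general tools are not new. Weighted supremum norms are classical in dynamic programming \cite{Lip,Wes}, and contraction with respect to relative errors goes back at least to Thompson \cite{Tho}. A contraction on the pair of unknowns was used for parabolic mean field games in \cite{CGM}. The first order condition above, and the function spaces below, are taken from \cite{LM,BLW}. What we add is the weight $B^0$ and the argument built on it.

\medskip\noindent
Section \ref{s:model} recalls the model and puts it in integral form. Section \ref{s:analysis} contains the complete proof of the theorem of \cite{BLW}, under weaker hypotheses. Section \ref{s:zero} is a supplement: for zero terminal value we remove the extra condition on the learning function altogether.

\section{The Boltzmann mean field game}\label{s:model}

\noindent
Let $f(z,t)$ be the density of agents with knowledge $z\in\R^+=(0,\infty)$ at time $t\in[0,T]$, and let $V(z,t)$ be their value function. An agent who spends the fraction $s\in[0,1]$ of its time on search earns $(1-s)z$ and meets others at the rate $\al(s)$. Earnings are discounted at the rate $r\ge0$. We define the trilinear collision operator and the bilinear benefit operator by
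\begin{align*}
\cQ(a,f,g)(z)&=f(z)\Bigl[\int_0^z a(y)g(y)\,dy-a(z)\int_z^\infty g(y)\,dy\Bigr],\\
\cB(V,f)(z)&=\int_z^\infty\bigl(V(y)-V(z)\bigr)f(y)\,dy .
\end{align*}
Both act at fixed time. The BMFG system is
\begin{subequations}\label{e:bmfg}
\begin{align}
&\p_t f=\cQ(\al(S),f,f),\\
&\p_tV-rV=-\bigl[(1-S)z+\al(S)\cB(V,f)\bigr],\\
&S=\arg\max_{s\in[0,1]}\bigl[(1-s)z+\al(s)\cB(V,f)\bigr],\label{e:S}\\
&f(\cdot,0)=f_0,\qquad V(\cdot,T)=V_T .
\end{align}
\end{subequations}
In \cite{BLW} the system is written with $V_T=0$, while the assumptions allow a non-negative, non-decreasing $V_T$. We treat the general case.

\subsection{Notion of solution}
As in \cite{BLW}, let $W^1$ and $W^\infty$ be the spaces with norms
\[
\|f\|_{W^1}=\int_0^\infty(1+z)|f(z)|\,dz,\qquad
\|V\|_{W^\infty}=\operatorname*{ess\,sup}_{z>0}\frac{|V(z)|}{1+z}.
\]
A \emph{solution} is a measurable pair $(f,V)$ that is bounded in $W^1\times W^\infty$ uniformly in $t$ and satisfies \eqref{e:bmfg} in time-integrated form, for almost every $z$ and all $t$. No sign or monotonicity is required. This class contains the solutions in $C([0,T];W^1\times W^\infty)$ considered in \cite{BLW}. Discarding a null set of levels $z$ affects none of our arguments, so we write all identities and bounds pointwise.

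\subsection{Integral formulation}
We pass to present values, setting
\[
U=e^{-rt}V,\qquad p=e^{-rt}z,\qquad B=\cB(U,f),\qquad a=\al(S).
\]
Multiplied by $e^{-rt}$, the bracket in \eqref{e:S} becomes $p+\al(s)B-ps$. Hence $S$ is the maximizer in
\begin{equation}\label{e:h}
h(p,B):=\max_{s\in[0,1]}\bigl(\al(s)B-ps\bigr),
\end{equation}
and $-\p_tU=p+h(p,B)$. The present value of an agent who never learns is
\[
U^0(z,t)=e^{-rT}V_T(z)+z\int_t^Te^{-r\tau}\,d\tau .
\]
Thus \eqref{e:bmfg} says that $(f,U)$ is a fixed point of the map
\begin{equation}\label{e:Phi}
\Phi(f,U)=\Bigl(f_0+\int_0^t\cQ(a,f,f)\,d\tau,\ \ U^0+\int_t^Th(p,B)\,d\tau\Bigr).
\end{equation}

\section{Analysis of the coupled system}\label{s:analysis}

\noindent
We work under the following assumptions.
\begin{enumerate}[label=(A\arabic*)]
\item\label{a:f} The initial datum $f_0\in W^1$ is a probability density.
\item\label{a:V} The terminal datum $V_T\in W^\infty$ is non-negative and non-decreasing.
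\item\label{a:al} The function $\al\in C([0,1])\cap C^2((0,1])$ is increasing, with $\al(0)=0$, $\al'(0+)=\infty$ and $\al''<0$. We write $\ba=\al(1)$.
\item\label{a:L} The constant $L:=\sup_{0<s\le1}\al'(s)^2/|\al''(s)|$ is finite.
\end{enumerate}

\begin{rem}\label{r:hyp}
These assumptions hold in the setting of \cite{BLW}. Membership in $W^1$ and $W^\infty$ only says that the data lie in the spaces in which the solution is sought there. We do not need their assumption $f_0\in L^\infty$. Their remaining hypothesis is that $(\al')^3/\al''$ has a finite limit at $s=0$. It implies \ref{a:L}, because $\al'\ge1$ near $0$ and $(\al')^2/|\al''|$ is continuous on $(0,1]$.

That hypothesis is printed as $\lim_{s\to0}(\al')^3/\al''<\infty$, and the proof in \cite{BLW} uses it as boundedness. If one prefers to admit the limit $-\infty$, their system, in which $V_T=0$, is covered by Theorem \ref{t:zero}.
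\end{rem}

\subsection{The pointwise optimization problem}

\begin{lem}\label{l:opt}
Assume \ref{a:al}, and let $p>0$ and $B,\ti B\in\R$.
\begin{enumerate}[label=(\roman*)]
\item We have $0\le h(p,B)\le\ba\max(B,0)$ and $|h(p,B)-h(p,\ti B)|\le\ba|B-\ti B|$.
\item The maximizer in \eqref{e:h} is unique. It is a continuous, non-decreasing function of $B/p$.
\item If \ref{a:L} holds and $B,\ti B>0$, the corresponding maximizers $S,\ti S$ satisfy
\[
|\al(S)-\al(\ti S)|\le L\,|\log B-\log\ti B| .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) holds because $h(p,\cdot)$ is a maximum of affine functions with slopes in $[0,\ba]$, and $h(p,0)=0$.

For $B\le0$ the only maximizer is $0$. For $B>0$ the objective is strictly concave with infinite slope at $0$, so the maximizer is unique and positive. It depends only on $B/p$, and continuity follows from uniqueness and compactness.

Now let $B,\ti B>0$ and suppose, by symmetry, that $S<\ti S$. Optimality gives $\al'(S)B=p\le\al'(\ti S)\ti B$. Hence $\ti B/B\ge\al'(S)/\al'(\ti S)>1$, which proves the monotonicity in (ii). Under \ref{a:L},
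\[
\al(\ti S)-\al(S)=\int_S^{\ti S}\al'\,ds\le L\int_S^{\ti S}\frac{-\al''}{\al'}\,ds
=L\log\frac{\al'(S)}{\al'(\ti S)}\le L\log\frac{\ti B}{B}. \qedhere
\]
\end{proof}

\subsection{The benefit from learning}
Our weight is $B^0:=\cB(U^0,f_0)$, that is,
\[
B^0(z,t)=\int_z^\infty\Bigl[e^{-rT}\bigl(V_T(y)-V_T(z)\bigr)+(y-z)\int_t^Te^{-r\tau}\,d\tau\Bigr]f_0(y)\,dy .
\]
The bracket is non-negative, and non-increasing in $z$ and in $t$. By \ref{a:f} and \ref{a:V}, the function $B^0$ is therefore bounded and satisfies
\begin{equation}\label{e:mono}
0\le B^0(y,\tau)\le B^0(z,t)\qquad\text{whenever } y\ge z,\ \tau\ge t .
\end{equation}
For measurable functions $g,R$ on $\R^+\times[0,T]$ we set
\[
\|(g,R)\|=\inf\bigl\{\eps\ge0:\ |g|\le\eps f_0\ \text{ and }\ |R|\le\eps B^0\bigr\},
\]
and we define
\[
X=\bigl\{(f,U):\ \|(f-f_0,\,U-U^0)\|\le\tfrac18\bigr\}.
\]
This is a closed ball for a weighted supremum norm, hence a complete metric space. The weights are allowed to vanish.

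\begin{lem}\label{l:B}
Assume \ref{a:f} and \ref{a:V}. Let $(f,U),(\ti f,\ti U)\in X$ be at distance $\eps$, with benefits $B=\cB(U,f)$ and $\ti B=\cB(\ti U,\ti f)$. Then
\[
|B-\ti B|\le4\eps B^0,\qquad \tfrac12B^0\le B\le\tfrac32B^0 .
\]
In particular, $|\log B-\log\ti B|\le8\eps$ where $B^0>0$, and $B=\ti B=0$ elsewhere.
\end{lem}

\begin{proof}
If $|g|\le f_0$ and $|R|\le B^0$, then
\begin{equation}\label{e:bil}
|\cB(U^0,g)|\le B^0,\qquad|\cB(R,g)|\le2B^0 .
\end{equation}
The first bound holds because $U^0$ is non-decreasing in $z$. The second holds because $|R(y,t)-R(z,t)|\le2B^0(z,t)$ for $y\ge z$, by \eqref{e:mono}. We apply these bounds to
\[
B-\ti B=\cB(U^0,f-\ti f)+\cB(U-U^0,f-\ti f)+\cB(U-\ti U,\ti f)
\]
and find $|B-\ti B|\le(1+\frac28+\frac{18}8)\eps B^0\le4\eps B^0$. The choice $(\ti f,\ti U)=(f_0,U^0)$ gives $|B-B^0|\le\frac12B^0$. Finally, $|\log B-\log\ti B|\le|B-\ti B|/\min(B,\ti B)$.
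\end{proof}

\subsection{Existence and uniqueness}

\begin{thm}\label{t:main}
Assume \ref{a:f}--\ref{a:L}, and let
\[
0<T\le\frac1{16(\ba+L)} .
\]
Then the BMFG system \eqref{e:bmfg} has exactly one solution. It belongs to $C([0,T];W^1\times W^\infty)$, the function $f(\cdot,t)$ is a probability density for every $t$, and $V\ge0$.
\end{thm}

\begin{proof}
We shall use the evident bound
\begin{equation}\label{e:Q}
|\cQ(a,f,g)|\le\|a\|_\infty\,\|g\|_{L^1}\,|f| .
\end{equation}

\emph{Step 1: $\Phi$ maps $X$ into $X$.} For $(f,U)\in X$, estimate \eqref{e:Q} and the two lemmas give
\begin{equation}\label{e:rhs}
|\cQ(a,f,f)|\le\bigl(\tfrac98\bigr)^2\ba f_0\le2\ba f_0,\qquad 0\le h(p,B)\le\tfrac32\ba B^0 .
\end{equation}
By \eqref{e:mono} we have $\int_t^TB^0(z,\tau)\,d\tau\le TB^0(z,t)$. Hence $\Phi(f,U)$ is within distance $2\ba T\le\frac18$ of $(f_0,U^0)$.

\smallskip
\emph{Step 2: $\Phi$ is a contraction.} Take two elements of $X$ at distance $\eps$. The two lemmas give
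\begin{equation}\label{e:lip}
|a-\ti a|\le8L\eps,\qquad|h(p,B)-h(p,\ti B)|\le4\ba\eps B^0 .
\end{equation}
By trilinearity,
\begin{equation}\label{e:split}
\cQ(a,f,f)-\cQ(\ti a,\ti f,\ti f)=\cQ(a-\ti a,f,f)+\cQ(\ti a,f-\ti f,f)+\cQ(\ti a,\ti f,f-\ti f).
\end{equation}
By \eqref{e:Q}, the first term is at most $(\frac98)^2\,8L\eps f_0\le11L\eps f_0$ in modulus, and the other two together at most $\frac94\ba\eps f_0$. Integrating in time as in Step 1, we see that the two images are at distance at most $(11L+4\ba)T\eps\le\frac{11}{16}\eps$.

So $\Phi$ has exactly one fixed point in $X$. By \eqref{e:rhs} and the boundedness of $B^0$, this fixed point is Lipschitz in time with values in $W^1\times W^\infty$. It therefore yields a solution, and $U\ge U^0\ge0$.

\smallskip
\emph{Step 3: every solution lies in $X$.} Let $(f,V)$ be any solution and $U=e^{-rt}V$. The first equation reads $\p_tf=qf$, where $q=\int_0^zaf\,dy-a\int_z^\infty f\,dy$ is bounded. Hence $f=f_0\exp\int_0^tq\,d\tau\ge0$. Fubini's theorem gives $\int_0^\infty\cQ(a,f,f)\,dz=0$, so $f(\cdot,t)$ is a probability density. It follows that $|q|\le\ba$ and
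\[
|f-f_0|\le(e^{\ba T}-1)f_0\le\tfrac18f_0 .
\]
Since $|B|\le2\|U\|_{W^\infty}\|f\|_{W^1}$, the function $R=U-U^0=\int_t^Th(p,B)\,d\tau$ is non-negative and bounded. Fix $(z,t)$, and let $M$ be the supremum of $R(y,\tau)$ over $y\ge z$, $\tau\ge t$. On this region, by \eqref{e:mono},
\[
B=\cB(U^0,f)+\cB(R,f)\le\tfrac98B^0(z,t)+M .
\]
Lemma \ref{l:opt}(i) now gives $M\le\ba T\bigl(\frac98B^0(z,t)+M\bigr)$. As $\ba T\le\frac1{16}$, we obtain $0\le R(z,t)\le M\le\frac18B^0(z,t)$. Thus $(f,U)\in X$, and it is the fixed point found in Step 2.
\end{proof}

\begin{rem}
For $\al(s)=\al_0s^n$ with $0<n<1$ we have $L=\al_0n/(1-n)$, so every horizon $T\le(1-n)/(16\al_0)$ is admissible. The quotient $(\al')^3/\al''$ is a multiple of $s^{2n-1}$ and is bounded only for $n\ge\frac12$. Theorem \ref{t:main} also covers the smaller exponents, including the value $n=0.3$ used in the simulations of \cite{BLW}.
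\end{rem}

\section{Special case: zero terminal value}\label{s:zero}

\noindent
Assumption \ref{a:L} entered only through the first bound in \eqref{e:lip}, and only a time integral of that bound is needed. If $V_T=0$, the benefit decreases at a definite rate as the horizon approaches. An agent therefore spends little time in the range where its strategy is sensitive to $B$, and we can dispense with \ref{a:L}.

\begin{thm}\label{t:zero}
Assume \ref{a:f} and \ref{a:al}, and let $V_T=0$. Then the conclusions of Theorem \ref{t:main} hold for $0<T\le1/(100\ba+12r)$.
\end{thm}

\begin{proof}
Steps 1 and 3 above need only $\ba T\le\frac1{16}$. Let $Y\subset X$ consist of the pairs for which $f$ and $R=U-U^0$ are Lipschitz in $t$ with
\[
|\p_tf|\le2\ba f_0,\qquad|\p_tR|\le\tfrac32\ba B^0 .
\]
In integrated form these bounds are preserved by pointwise limits, so $Y$ is closed. By \eqref{e:rhs} we have $\Phi(X)\subset Y$. It thus suffices to show that $\Phi$ is a contraction on $Y$.

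Let $(f,U)\in Y$. For fixed $z$ the integrand defining $B$ is Lipschitz in $t$, with a constant of the form $C(1+y)f_0(y)$. Hence $B(z,\cdot)$ is Lipschitz and, for almost every $t$,
\[
\p_tB=\cB(\p_tU^0,f)+\cB(\p_tR,f)+\cB(U,\p_tf).
\]
Here $U^0=\theta(t)z$, where $\theta(t)=\int_t^Te^{-r\tau}d\tau$ satisfies $\theta'\le-\theta/T$. Since $f\ge\frac78f_0$, the first term is at most $-\frac7{8T}B^0$. By \eqref{e:bil}, the other two are bounded by $\frac{27}8\ba B^0$ and $\frac{20}8\ba B^0$. Therefore
\[
\p_tB\le-\Bigl(\frac7{8T}-6\ba\Bigr)B^0\le-\frac{B^0}{2T}\le-\frac{B}{3T}.
\]

Now take two elements of $Y$ at distance $\eps$, and fix $z$. If $B^0(z,0)=0$, then $a=\ti a=0$ at this level for all times. Otherwise $B^0(z,\cdot)>0$ on $[0,T)$, and $x(t)=\log(B/p)$ is locally Lipschitz there, with
\[
x'\le-\frac1{3T}+r\le-\frac1{4T}.
\]
By Lemma \ref{l:opt}(ii) we have $a=\Lambda(x)$ and $\ti a=\Lambda(\ti x)$ for a non-decreasing function $\Lambda:\R\to[0,\ba]$. Lemma \ref{l:B} gives $|x-\ti x|\le8\eps$. Changing variables from $t$ to $\xi=x(t)$, we obtain
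\[
\int_0^T|a-\ti a|\,dt\le4T\int_\R\bigl[\Lambda(\xi+8\eps)-\Lambda(\xi-8\eps)\bigr]\,d\xi\le64\ba T\eps .
\]
This holds for every $z$, so Fubini's theorem and $f\le\frac98f_0$ yield
\[
\int_0^T|\cQ(a-\ti a,f,f)|\,dt\le81\ba T\eps f_0 .
\]
The other terms in \eqref{e:split}, and the second component of $\Phi$, are estimated as before. The contraction factor is at most $84\ba T<1$.
\end{proof}

\section{Conclusion}

\noindent
Measured relative to the economy without learning, the Lucas--Moll system is a Lipschitz integral equation whose nonlinear part is of size $O(T)$. Local existence and uniqueness then follow from one contraction, without a separate study of the region near $z=0$. The argument does not address uniqueness on long horizons. It also leaves open whether \ref{a:L} can be dropped for general terminal data.

\end{document}
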